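\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
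\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\RE}{\operatorname{Re}}

\title[Dynamical dimension and radius of comparison]{Dynamical dimension
and the radius of comparison of crossed products by amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countably infinite amenable group $G$ act freely and minimally on a
compact metrizable space $X$, and let $\dim (X, G)$ be Meyerovitch's
dynamical dimension. We prove that if the action has dynamical comparison,
then $\rc (C (X) \rtimes G) \leq \frac{1}{2} \dim (X, G)$. The uniform
Rokhlin property is not assumed, and there is no further condition on~$G$.
With no comparison hypothesis, we prove that if $\dim (X, G)$ is finite,
then the Cuntz class of any positive matrix over the crossed product can be
approximated from both sides by classes of matrix valued functions on~$X$
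whose ranks are uniformly close. The radius of comparison of the crossed
product can therefore be tested on such functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S_Intro}

We prove that if $G$ is any countably infinite amenable group, acting freely
and minimally on a compact metrizable space~$X$, then the radius of
comparison of $A = C (X) \rtimes G$ satisfies
\begin{equation}\label{E_Main}
\rc_0 (A) \leq \rc (A) \leq \rc_0 (A) + \tfrac{1}{2} \dim (X, G).
\end{equation}
Here $\dim (X, G)$ is the dynamical dimension of~\cite{Me}, and $\rc_0 (A)$
is the radius of comparison tested only on diagonal matrices over $C (X)$,
that is, on finite families of open sets. If the action has dynamical
comparison, then $\rc_0 (A) = 0$, and we get
\[
\rc (C (X) \rtimes G) \leq \tfrac{1}{2} \dim (X, G).
\]
See Theorem~\ref{T_Main} and Theorem~\ref{T_Comp}.

Behind these inequalities is a theorem on the Cuntz semigroup, which needs
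no comparison hypothesis. Suppose $\dim (X, G) < \infty$, and let
$a \in M_{\infty} (A)_{+}$ and $\ep > 0$. Then there are
$W^{-}, W^{+} \in M_{\infty} (C (X))_{+}$ such that
\[
W^{-} \precsim_A a,
\qquad
(a - \ep)_{+} \precsim_A W^{+},
\qquad \mbox{and} \qquad
d_{\tau} (W^{+}) < d_{\tau} (W^{-}) + \ep
\]
for every tracial state~$\tau$. See Theorem~\ref{T_Approx}.

Our starting point is the paper of Asadi-Vasfi, Golestani, and
Phillips~\cite{AGP}. For a finite group acting on a simple C*-algebra with
the weak tracial Rokhlin property, they describe the purely positive part of
the Cuntz semigroup of the crossed product in terms of the coefficient
algebra, and they bound its radius of comparison. They also point to the
central problem of this kind for infinite groups. This is the Phillips--Toms
conjecture, which in its general form predicts that
$\rc (C (X) \rtimes G) = \frac{1}{2} \mdim (X, G)$ for all free minimal
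actions of amenable groups. See Conjecture~6.3.2 of~\cite{Ga}.

The closest earlier result is due to Niu~\cite{Ni}. He proved
$\rc (A) \leq \frac{1}{2} \mdim (X, G)$ under two hypotheses, the uniform
Rokhlin property (URP) and Cuntz comparison of open sets. Equality was
recently proved for $G = \Z$ in~\cite{OAI}, and then under Niu's two
hypotheses by Elliott and Niu~\cite{EN}. The URP asks for one system of
F{\o}lner towers whose complement is small for all invariant measures at
once. It is what allows one to approximate $A$ by subhomogeneous algebras.
It holds for free minimal actions of $\Z^d$ and of various other groups
(see~\cite{Na}), but it is not known for general amenable groups.
Meyerovitch proved that $\mdim (X, G) \leq \dim (X, G)$, with equality when
the URP holds (Theorems 9.1 and~9.2 of~\cite{Me}). So our bound agrees with
Niu's in the presence of the URP, and it remains valid in its absence.
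Comparison of elements of the coefficient algebra inside a crossed product
has been studied by Asadi-Vasfi and Phillips~\cite{AP}.

We do not prove the Phillips--Toms conjecture itself. We give no lower bound
in terms of dimension, and we do not know whether
$\dim (X, G) = \mdim (X, G)$ for all free minimal actions. Nor do we prove
that $\rc_0 (A)$ always vanishes. (Glasner and Liu~\cite{GL} have shown that
dynamical comparison is automatic when $X$ is zero dimensional.) For actions
with dynamical comparison, our theorem reduces the upper bound in the
conjecture to the equality of the two dimensions, a question in which
C*-algebras do not appear.

We describe the method. For a single invariant measure, towers are provided
by the Ornstein--Weiss theorem. By compactness, there are finitely many
systems of towers such that each invariant measure is almost carried by one
of them. We do not try to glue constructions made on the different systems.
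Instead we visit the systems cyclically, a very large number of times. At
each visit we make a small change in a matrix valued function on~$X$. To
second order, the change does no harm for any invariant measure, and it
makes definite progress for the measures which the current system carries.
The directions of change must be chosen continuously, and the obstruction to
doing so is bounded by $\dim (X, G)$. A matrix of rank~$r$ can be changed in
$r^2$ directions, so the obstruction becomes negligible once everything has
been moved to large matrices supported on a small open set.

Several ingredients come from the theory of finite matrices. The barrier
function in Proposition~\ref{P_Sample} is a truncated form of the one
introduced by Batson, Spielman, and Srivastava~\cite{BSS}. Rounding by a walk
inside a large subspace of harmless directions is a method from discrepancy
theory~\cite{LM}, and it was applied to sparsification in \cite{RR}
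and~\cite{LWZ}.

Section~\ref{S_Prelim} contains notation and standard material. The
iteration is carried out in Section~\ref{S_Descent}, and it is applied twice
in Section~\ref{S_Two}. We prove the theorem on the Cuntz semigroup in
Section~\ref{S_Cu}, and the estimates on the radius of comparison in
Section~\ref{S_rc}. Section~\ref{S_Q} lists some questions.

\section{Preliminaries}\label{S_Prelim}

\subsection{The crossed product}

\begin{ntn}\label{N_Std}
Throughout, $G$ is a countably infinite amenable group acting freely and
minimally on a compact metrizable space~$X$. We let $\cM$ be the compact set
of invariant Borel probability measures, and $\mu$ always denotes an element
of~$\cM$. We write $\mu (f) = \int f \, d \mu$ and
$\cp (S) = \sup_{\mu} \mu (S)$. Set $A = C (X) \rtimes G$, and let $A_0$ be
the dense subalgebra of finite sums $\sum_g f_g u_g$. Let
$E \colon M_n (A) \to M_n (C (X))$ be the canonical expectation. With $\tr$
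the unnormalized trace on~$M_n$, set
\[
\tau_{\mu} (a) = \mu (\tr \circ E (a)),
\qquad
\| a \|_{\mu} = \tau_{\mu} (a^* a)^{1/2},
\qquad
d_{\mu} (a) = \lim_{k \to \infty} \tau_{\mu} (a^{1/k}),
\]
the last for $a \geq 0$. Thus $d_{\mu} (W) = \mu (\rank W)$ for
$W \in M_n (C (X))_{+}$.
\end{ntn}

Since the action is free and $A$ is nuclear, the $\tau_{\mu}$ are exactly
the normalized quasitraces on~$A$~\cite{Ha}. By freeness, there are nonempty
open sets $U$ with $\cp (U)$ arbitrarily small. By minimality,
$\inf_{\mu} \mu (U) > 0$ for every nonempty open set~$U$.

For each orbit $G x$, the algebra $M_n (A)$ acts faithfully on
$\ell^2 (G x, \C^n)$, with $u_g \delta_y = \delta_{g y}$ and with functions
acting by multiplication. We write $a (y, z)$ for the $n \times n$ blocks
of~$a$, so that $a (y, y) = E (a) (y)$. We write $\Tr$ and $\| \cdot \|_2$
for the operator trace and the Hilbert--Schmidt norm on this space.

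By \emph{Dini's argument} we mean the following consequence of compactness.
If an increasing sequence of lower semicontinuous functions on~$\cM$ has a
limit which is everywhere greater than~$r$, then some term of the sequence
is everywhere greater than~$r$.

\subsection{Cuntz subequivalence and the radius of comparison}

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence,
taken over~$A$ unless otherwise stated, and $\Her (b)$ for the hereditary
subalgebra generated by~$b$. For the next lemma, see Section~1 of~\cite{Ph}
and Section~2 of~\cite{Ro}.

\begin{lem}\label{L_Cu}
Let $a$ and $b$ be positive elements of a unital C*-algebra, let
$\lambda \geq 0$, and let $\ep > 0$.
\begin{enumerate}
\item\label{Cu_1}
If $\| a - b \| < \ep$, then
$(a - \lambda - \ep)_{+} \precsim (b - \lambda)_{+}$.
\item\label{Cu_2}
If $a \leq b$, then $(a - \lambda)_{+} \precsim (b - \lambda)_{+}$.
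\item\label{Cu_3}
$(c^* c - \lambda)_{+} \sim (c c^* - \lambda)_{+}$ for every element~$c$.
\item\label{Cu_4}
If $a, b \leq 1$, then
$(a - \lambda)_{+} \precsim ((1 - b) a (1 - b) - \lambda)_{+} \oplus b$.
\item\label{Cu_5}
If $a \precsim b$, there is $v$ with $v^* v = (a - \ep)_{+}$ and
$v v^* \in \Her (b)$.
\end{enumerate}
\end{lem}

\begin{dfn}\label{D_rc}
Let $r \geq 0$. A subset of $M_{\infty} (A)_{+}$ has \emph{$r$-comparison}
if any two of its elements $a, b$ with $d_{\mu} (a) + r < d_{\mu} (b)$ for
all~$\mu$ satisfy $a \precsim_A b$. The infimum of such~$r$, taken in
$[0, \infty]$, is denoted:
\begin{enumerate}
\item
by $\rc (A)$, for the set $M_{\infty} (A)_{+}$ itself~\cite{To1};
\item
by $\rc_X (A)$, for the set $M_{\infty} (C (X))_{+}$;
\item
by $\rc_0 (A)$, for the set of diagonal matrices in
$M_{\infty} (C (X))_{+}$.
\end{enumerate}
\end{dfn}

Clearly $\rc_0 (A) \leq \rc_X (A) \leq \rc (A)$.

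\subsection{Dynamical dimension and general position}

\begin{dfn}[\cite{Me}]\label{D_dim}
For a finite open cover $\cV$ of~$X$, set
$\ord_{\cV} = - 1 + \sum_{V \in \cV} 1_V$. The \emph{dynamical dimension} is
\[
\dim (X, G) = \sup_{\mathcal{U}} \, \inf_{\cV} \, \sup_{\mu} \,
   \mu (\ord_{\cV}),
\]
in which $\mathcal{U}$ runs over the finite open covers of~$X$ and $\cV$
runs over the finite open covers refining~$\mathcal{U}$. We abbreviate this
number to~$D$.
\end{dfn}

Given $\cV$, we choose points $x_V \in V$ and a partition of unity
$(\lambda_V)$ with $\supp (\lambda_V) \subseteq V$. Let $\Sigma$ be the
simplex of probability vectors on~$\cV$, and for $t \in \Sigma$ let
$\dim (t)$ be the dimension of the smallest face containing~$t$. Set
$t (x) = (\lambda_V (x))_{V \in \cV}$. Then
$\dim (t (x)) \leq \ord_{\cV} (x)$. The \emph{interpolant} of a continuous
function $h$ from $X$ to a finite dimensional normed space is
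$\widetilde{h} (t) = \sum_V t_V h (x_V)$. If $h$ varies by less than $\ep$
on each member of~$\cV$, then $\| \widetilde{h} (t (x)) - h (x) \| < \ep$
for all~$x$.

\begin{lem}\label{L_GP}
Let $\cE$ be a finite dimensional real vector space, and let
$\cN \subseteq \Sigma \times \cE$ be semialgebraic. Suppose that each fiber
$\cN_t$ is empty or has codimension greater than $\dim (t)$. Then there is a
continuous function $\xi \colon \Sigma \to \cE$ such that
$\xi (t) \notin \cN_t$ for all~$t$.
\end{lem}

\begin{proof}
For fixed~$t$, the linear map $\cE^{\cV} \to \cE$ given by
$(\xi_V) \mapsto \sum_V t_V \xi_V$ is surjective. So, for each open face
$\Sigma_0$, the semialgebraic set of pairs
$(t, (\xi_V)) \in \Sigma_0 \times \cE^{\cV}$ with
$\sum_V t_V \xi_V \in \cN_t$ has dimension less than $\dim (\cE^{\cV})$.
Choose $(\xi_V)$ outside the projections of these finitely many sets, and
set $\xi (t) = \sum_V t_V \xi_V$.
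\end{proof}

\subsection{Castles}

Let $K \subseteq G$ be finite and symmetric, with $1 \in K$. A
\emph{$K$-separated castle} is a finite family $(F_i, V_i, C_i)$ in which
$F_i \subseteq G$ is finite and contains~$1$, $V_i \subseteq X$ is open, and
$C_i \subseteq V_i$ is compact, such that the sets $K F_i x$, for distinct
pairs $(i, x)$ with $x \in V_i$, are disjoint. We call the sets $F_i x$
\emph{tiles}. The sets $g V_i$, for $g \in F_i$, are then pairwise disjoint.

\begin{lem}\label{L_Castle}
For every such $K$ and every $\ep > 0$, there is a finite list of
$K$-separated castles such that, for each~$\mu$, some castle in the list
satisfies $\sum_i | F_i | \, \mu (C_i) > 1 - \ep$.
\end{lem}

\begin{proof}
Fix~$\mu$. The Ornstein--Weiss theorem (\cite{OW}; see also~\cite{CJ})
provides finitely many finite sets $T_i \subseteq G$, as left invariant as
we wish, and Borel sets $B_i \subseteq X$, such that the sets $g B_i$, for
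$g \in T_i$, are pairwise disjoint and their union has measure as close
to~$1$ as we wish. Set $F_i = \{ g \colon K g \subseteq T_i \}$. We may
assume that $\sum_i | F_i | \, \mu (B_i) > 1 - \ep$, that $1 \in F_i$
(translate the bases), and that $B_i$ is compact (by regularity). Choose
open sets $V_i \supseteq B_i$ such that the sets $g V_i$, for $g \in T_i$,
are still disjoint, and choose compact neighborhoods $C_i \subseteq V_i$
of~$B_i$. The required inequality holds on a neighborhood of $\mu$ in~$\cM$.
Now use compactness of~$\cM$.
\end{proof}

\section{A descent lemma}\label{S_Descent}

In this section and the next two, we assume $D < \infty$.

Fix $n \geq 1$, $B > 0$, $\omega \in (0, B / 2)$, and $\kappa \geq 0$. A
\emph{weight} is an element $W \in M_n (C (X))$ with $0 \leq W \leq B$. Let
$S_W (y) \subseteq \C^n$ be the spectral subspace of $W (y)$ for
$[\omega, B - \omega]$, and let $r_W (y)$ be its dimension. A
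\emph{direction} is a finitely supported function $H$ from an orbit to the
selfadjoint $n \times n$ matrices, regarded as a block diagonal operator of
finite rank. For a finite subset $T$ of an orbit, let $\cH_W (T)$ be the
space of directions $H$ supported in~$T$ such that the range of $H (y)$ lies
in $S_W (y)$ for all~$y$. Its real dimension is $\sum_{y \in T} r_W (y)^2$.

A \emph{potential} is a noncommutative polynomial $\Phi$ in one variable,
with coefficients in $M_n (A_0)$. We set
$\Phi_{\mu} (W) = \RE \tau_{\mu} (\Phi (W))$, and we usually specify $\Phi$
by giving this function. For a weight~$W$, define a linear form $L$ and a
quadratic form $Q$ on the directions in each orbit by
\begin{equation}\label{E_Taylor}
\RE \Tr \bigl( \Phi (W + \delta H + \kappa \delta^2 H^2) - \Phi (W) \bigr)
 = \delta L (H) + \delta^2 Q (H) + O (\delta^3).
\end{equation}
The operator on the left has finite rank.

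\begin{lem}\label{L_Descent}
Let $\Phi^1, \Phi^2, \Phi^3$ be potentials, with associated forms $L^j$
and~$Q^j$. Let $W_0$ be a weight, let $c, \ep > 0$, and let
$\lambda \in \R$. Call a weight $W$ \emph{admissible} if
$\ker W (x) = \ker W_0 (x)$ for all~$x$ and
$\Phi^j_{\mu} (W) < \Phi^j_{\mu} (W_0) + \ep$ for all $j$ and~$\mu$. Suppose
that for every admissible~$W$ there is a Borel function
$\nu \colon X \to [0, n^2]$ such that:
\begin{enumerate}
\item\label{De_1}
$Q^j (H) \leq - c \| H \|_2^2$ for $j = 1, 2$ and all directions~$H$.
\item\label{De_2}
For every finite subset $T$ of an orbit, $\cH_W (T)$ has a subspace of
dimension at least $\sum_{y \in T} \nu (y)$ on which
$Q^3 (H) \leq - c \| H \|_2^2$.
\item\label{De_3}
$\mu (\nu) \geq D + 6$ whenever $\Phi^1_{\mu} (W) > \lambda$.
\end{enumerate}
Then there is an admissible weight $W$ with
$\Phi^1_{\mu} (W) < \lambda + \ep$ for all~$\mu$.
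\end{lem}

\begin{proof}
Choose a finite symmetric set $K_0$ containing $1$ and the supports of all
coefficients of the three potentials. Set $K = K_0^k$, in which $k$ bounds
the number of coefficients in a monomial. Apply Lemma~\ref{L_Castle} with
this~$K$ and with $n^{-2}$ in place of~$\ep$. Say that a castle in the list
is \emph{good} for $\mu$ if it satisfies the inequality there. Let $l$ be
the largest size of a tile in the list. Below, $c_1$, $c_2$, and $C$ are
positive constants independent of $W$, $\mu$, and the step size~$\delta$.

Let $(F_i, V_i, C_i)$ be one of the castles, and let
$\Delta \in M_n (C (X))$ be selfadjoint and vanish off $\bigcup_i F_i V_i$.
We claim that, for each of our potentials,
\begin{equation}\label{E_Local}
\Phi_{\mu} (W + \Delta) - \Phi_{\mu} (W)
 = \sum_i \int_{V_i} \RE \Tr \bigl( \Phi (W + \Delta |_{F_i x})
      - \Phi (W) \bigr) \, d \mu (x).
\end{equation}
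Expand the left side, and permute each term cyclically to the form
$\tau_{\mu} (\Delta w)$. By invariance of~$\mu$, this term equals
$\sum_i \int_{V_i} \sum_{y \in F_i x} \tr (\Delta (y) w (y, y))
\, d \mu (x)$. The block $w (y, y)$ involves only values of $\Delta$
on~$K y$, and $K y$ meets no tile except the one containing~$y$. The claim
follows.

We now describe one move, for an admissible weight~$W$, a small
$\delta > 0$, and a castle in the list. Set $f (s) = s (B - s)$. Let $\cE_i$
be the Euclidean space of functions from $F_i$ to the selfadjoint
$n \times n$ matrices. For $x \in X$ and $v \in \cE_i$, let $H_{x, v}$ be
the direction supported in $F_i x$ given by
\[
H_{x, v} (g x) = f (W (g x)) \, v (g) \, f (W (g x)).
\]
Define a quadratic form on~$\cE_i$, depending continuously on~$x$, by
\[
q_{i, x} (v) = Q^3 (H_{x, v})
   + \delta^{-4} \sum_{j = 1}^{3} L^j (H_{x, v})^2.
\]
We identify it with a symmetric operator. Set $c_1 = c f (\omega)^4 / 4$,
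and let $m_i (x)$ be the number of eigenvalues of $q_{i, x}$ which are at
most $- 4 c_1$. Every $H \in \cH_W (F_i x)$ is $H_{x, v}$ for some $v$
depending linearly on~$H$, with $\| H \|_2 \geq f (\omega)^2 \| v \|$.
Intersecting the subspace in~(\ref{De_2}) with the kernels of the~$L^j$, we
get
\begin{equation}\label{E_Index}
m_i (x) \geq \sum_{g \in F_i} \nu (g x) - 3.
\end{equation}

Choose a cover $\cV$, with $\mu (\ord_{\cV}) \leq D + 1$ for all~$\mu$, on
whose members each $q_{i, x}$ varies by less than~$c_1$. Let
$\widetilde{q}_i$ be the interpolant, and set
$R_i (t) = (- 2 c_1 - \widetilde{q}_i (t))_{+}$. Apply Lemma~\ref{L_GP},
taking $\cN_t = \ker R_i (t)$ if $\rank R_i (t) > \dim (t)$ and
$\cN_t = \varnothing$ otherwise, and getting~$\xi_i$. The continuous
function $w_i (x) = R_i (t (x)) \xi_i (t (x))$ satisfies
$q_{i, x} (w_i (x)) \leq - c_1 \| w_i (x) \|^2$ for all~$x$, and it does not
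vanish on
\[
Z_i = \{ x \in C_i \colon m_i (x) > \ord_{\cV} (x) \}.
\]
This set is compact, because $m_i$ is upper semicontinuous and $\ord_{\cV}$
is lower semicontinuous. Multiplying $w_i$ by a continuous scalar function,
we get $v_i$ with compact support in~$V_i$, with $\| v_i \| \leq 1$
everywhere, and with $\| v_i \| = 1$ on~$Z_i$.

Set $H = H_{x, v_i (x)}$. We have
$q_{i, x} (v_i (x)) \leq - c_1 \| v_i (x) \|^2$ and
$| Q^3 (H) | \leq C \| H \|_2^2$. Therefore $| L^j (H) | \leq C \delta^2$
(after increasing~$C$) and $\| H \|_2^2 \geq c_1 C^{-1} \| v_i (x) \|^2$.
Using~(\ref{De_1}), we get $Q^j (H) \leq - c_2 \| v_i (x) \|^2$ for
$j = 1, 2, 3$.

Let $\Delta$ be equal to $\delta H + \kappa \delta^2 H^2$ on the tile
$F_i x$, for all $i$ and all $x \in V_i$, and equal to zero elsewhere. It is
continuous. If $\delta$ is small enough, depending only on $B$
and~$\kappa$, then
\[
\pm \Delta \leq 2 \delta f (W)^2 \leq \tfrac{1}{2} \min (W, \, B - W).
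\]
So $W + \Delta$ is a weight with the same kernels as~$W$. The move replaces
$W$ by $W + \Delta$. By (\ref{E_Taylor}) and~(\ref{E_Local}), for all $j$
and~$\mu$,
\begin{equation}\label{E_Move}
\Phi^j_{\mu} (W + \Delta) - \Phi^j_{\mu} (W)
 \leq - c_2 \delta^2 \sum_i \mu (Z_i) + C \delta^3.
\end{equation}
Suppose the castle is good for $\mu$ and $\Phi^1_{\mu} (W) > \lambda$. Using
(\ref{E_Index}), (\ref{De_3}), $\nu \leq n^2$, and disjointness of
the~$C_i$,
\[
\sum_i \int_{C_i} (m_i - \ord_{\cV}) \, d \mu
 \geq (\mu (\nu) - 1) - 3 - (D + 1) \geq 1.
\]
The integrand is at most $n^2 l$, and is positive only on~$Z_i$. So, in this
case,
\begin{equation}\label{E_Gain}
\sum_i \mu (Z_i) \geq \frac{1}{n^2 l}.
\end{equation}

A round consists of one move for each castle in the list. Let $M$ bound
$| \Phi^1_{\mu} (W) |$ over all weights and all~$\mu$. Starting with~$W_0$,
perform $\lceil (2 M + 2) n^2 l / (c_2 \delta^2) \rceil$ rounds. The terms
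$C \delta^3$ in~(\ref{E_Move}) add up to $O (\delta)$, and we choose
$\delta$ so that their sum is less than $\min (\ep, 1)$. By induction, all
the weights which occur are admissible, so all the moves are defined.
Fix~$\mu$. If $\Phi^1_{\mu}$ stayed greater than~$\lambda$, then by
(\ref{E_Move}) and~(\ref{E_Gain}) it would decrease by more than $2 M$,
which is impossible. So it is at most $\lambda$ at some time, and
by~(\ref{E_Move}) it is less than $\lambda + \ep$ at the end.
\end{proof}

\section{Paving and sampling}\label{S_Two}

\begin{dfn}\label{D_Conc}
A positive contraction $\chi \in M_n (C (X))$ is
\emph{$(m, \sigma)$-concentrated} if $d_{\mu} (\chi) \leq m$ for all~$\mu$
and $\cp (\{ x \colon \chi (x) \neq 0 \}) \leq \sigma$.
\end{dfn}

If $\chi$ is $(m, \sigma)$-concentrated and a Borel function $r \geq 0$
vanishes wherever $\chi$ does, then the Cauchy--Schwarz inequality gives
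\begin{equation}\label{E_CS}
\mu (r^2) \geq \sigma^{-1} \mu (r)^2.
\end{equation}
In both propositions below, it is essential that $\sigma$ does not depend
on~$n$.

\begin{prp}\label{P_Pave}
For every $m \geq 1$ and $\gamma \in (0, \frac{1}{2})$, there is
$\sigma > 0$ with the following property. Let $n \geq 1$, let
$q \in M_n (C (X))$ be $(m, \sigma)$-concentrated, and let $b \in M_n (A)$
be a positive contraction. Then there is a positive contraction
$Z \in M_n (C (X))$, with $\ker Z (x) = \ker q (x)$ for all~$x$, such that,
for all~$\mu$,
\[
\tau_{\mu} (Z - Z^2) \leq 3 \gamma^2,
\quad
\tau_{\mu} (Z) \geq \gamma \tau_{\mu} (q) - 2 m \gamma^2,
\quad
\| Z (b - E (b)) Z \|_{\mu}^2 \leq 5 m \gamma^2.
\]
\end{prp}

\begin{proof}
Set $\sigma = \gamma^5 / (2 D + 12)$. It suffices to consider
$b \in M_n (A_0)$ and to get the last bound with $4$ in place of~$5$. Set
$b' = b - E (b)$, so that $\| b' \| \leq 1$. We apply Lemma~\ref{L_Descent}
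with $B = 1$, $\omega = \gamma^2 / m$, $\kappa = 0$, $W_0 = \gamma q$,
$c = \gamma$, $\ep = \gamma^2$, $\lambda = 2 \gamma^2$, and
\begin{gather*}
\Phi^1_{\mu} (W) = \tau_{\mu} (W - W^2),
\qquad
\Phi^2_{\mu} (W) = \gamma \Phi^1_{\mu} (W) - \tau_{\mu} (W),
\\
\Phi^3_{\mu} (W) = 2 \gamma \Phi^1_{\mu} (W) + \tau_{\mu} (W b' W b').
\end{gather*}
We have $Q^1 (H) = - \| H \|_2^2$ and $Q^2 (H) = - \gamma \| H \|_2^2$,
which gives~(\ref{De_1}). Also
$Q^3 (H) = \Tr (H b' H b') - 2 \gamma \| H \|_2^2$. The form
$\Tr (H b' H b')$ on $\cH_W (T)$ has eigenvalues in $[-1, 1]$. It vanishes
on directions supported at one point, since $b' (y, y) = 0$, so its trace is
zero. Thus the proportion of its eigenvalues which are at most $\gamma$ is
at least $\gamma / (1 + \gamma)$. So (\ref{De_2}) holds with
$\nu = \gamma r_W^2 / 2$. For admissible~$W$ we have $d_{\mu} (W) \leq m$,
whence $\Phi^1_{\mu} (W) \leq \omega m + \mu (r_W)$. If
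$\Phi^1_{\mu} (W) > \lambda$, then $\mu (r_W) \geq \gamma^2$, and
(\ref{E_CS}) gives~(\ref{De_3}).

Let $Z$ be the resulting weight. The first inequality is immediate. We have
$\Phi^1_{\mu} (W_0) \leq \gamma m$ and $\Phi^1_{\mu} (Z) \geq 0$.
Admissibility now gives the second inequality, as well as
\[
\| Z b' Z \|_{\mu}^2 = \tau_{\mu} (Z^2 b' Z^2 b')
 \leq \tau_{\mu} (Z b' Z b')
 \leq 2 m \gamma^2 + m \gamma^2 + \gamma^2 \leq 4 m \gamma^2.
\qedhere
\]
\end{proof}

The second proposition turns smallness in trace into an operator inequality.

\begin{prp}\label{P_Sample}
For every $m \geq 1$ and $\ep \in (0, 1)$, there is $\sigma > 0$ with the
following property. Let $n \geq 1$, let $\chi \in M_n (C (X))$ be
$(m, \sigma)$-concentrated, and let $e \in M_n (A)$ be a contraction with
$\tau_{\mu} (e^* e) \leq \sigma$ for all~$\mu$. Then there are
$W, h \in M_n (C (X))_{+}$ such that
\[
e^* \chi e \leq e^* W e + h + \ep
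\qquad \mbox{and} \qquad
d_{\mu} (W) + d_{\mu} (h) < \ep \quad \mbox{for all $\mu$}.
\]
\end{prp}

\begin{proof}
Set $\theta = \ep / 12$ and $B = 1 + (2 m + 1) / \theta$. Let
$p (s) = 1 - (1 - s / (2 B))^k$, with $k \geq 2$ so large that
$p (\theta) \geq \frac{1}{2}$. On $[0, B]$, the function $p$ is increasing
and has values in $[0, 1]$. Choose $\omega \in (0, 1)$ and $c, \kappa > 0$
such that $m p (\omega) \leq \theta$ and such that, on $[0, B]$,
\[
p'' \leq - 4 c
\qquad \mbox{and} \qquad
\kappa (p' + 1) \leq c.
\]
Set $M_1 = m + 1 + 18 B / \theta^2$ and $M_2 = M_1 + 6 / \theta$. Choose
$\sigma \in (0, \theta]$ such that
\begin{equation}\label{E_sigma}
M_1 \sigma \leq 1,
\qquad
4 M_2 \sigma \leq \kappa \theta,
\qquad \mbox{and} \qquad
2 (D + 6) \sigma \leq \theta^2.
\end{equation}

Let $\chi$ and $e$ be given. We will have $0 \leq W \leq B$. So, by
approximation, it suffices to consider a contraction $e \in M_n (A_0)$ with
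$\tau_{\mu} (e^* e) \leq 2 \sigma$, and to prove the operator inequality
with $4 \theta$ in place of~$\ep$.

For a weight~$W$, set $Y = e^* (\chi - W) e$. Then $- B \leq Y \leq 1$.
Moreover $Y = \sum_{g \in K} Y_g u_g$, with $\| Y_g \| \leq B$, for a finite
set $K$ which depends only on~$e$. Choose a finite set $F \subseteq G$ such
that
\begin{equation}\label{E_Folner}
B \sum_{g \in K} \Bigl( 1 - \frac{| F \cap g^{-1} F |}{| F |} \Bigr)
  \leq \theta,
\end{equation}
and set $\Lambda = n | F | / \theta^2$. Choose a real polynomial $\psi$ such
that
\[
\psi > 0 \mbox{ and } | \psi' | \leq \psi^2 \mbox{ on } [- B, 1],
\qquad
\psi \leq \frac{3}{\theta} \mbox{ on } [- B, 0],
\qquad
\int_0^{\theta} \psi^2 \geq \Lambda.
\]
Any sufficiently good $C^1$ approximation to
$2 ((\theta - s)^2 + \zeta^2)^{-1/2}$, for small $\zeta > 0$, will do. Set
$\varphi (s) = \int_0^s \psi^2$. We apply Lemma~\ref{L_Descent} with
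$W_0 = \chi$, with $\lambda = 4 \theta$, with $\sigma$ in place of~$\ep$,
with $\sigma c / 2$ in place of~$c$, and with
\begin{gather*}
\Phi^1_{\mu} (W) = \tau_{\mu} (p (W)),
\qquad
\Phi^2_{\mu} (W) = \Phi^1_{\mu} (W) + \tau_{\mu} (W),
\\
\Phi^3_{\mu} (W) = \sigma \Phi^1_{\mu} (W) + \tau_{\mu} (\varphi (Y)).
\end{gather*}

Let $W$ be admissible. Then $\tau_{\mu} (W) \leq 2 m + 1$ and
$\tau_{\mu} (\varphi (Y)) \leq (m + 1) \sigma$. We have
$\varphi (s) \geq - 9 | s | / \theta^2$ on $[- B, 0]$, and
$\tau_{\mu} (Y_{-}) \leq \tau_{\mu} (e^* W e) \leq 2 B \sigma$. Therefore
\begin{equation}\label{E_phi}
\tau_{\mu} (\varphi (Y)_{+}) \leq M_1 \sigma.
\end{equation}
Set $N = e \psi (Y) e^*$ and $\Gamma = e \psi (Y)^2 e^*$. Since
$\psi' \leq \varphi'$, we have $\psi \leq 3 / \theta + \varphi_{+}$ on
$[- B, 1]$. So
\begin{equation}\label{E_N}
\tau_{\mu} (N) \leq M_2 \sigma.
\end{equation}
These bounds do not depend on~$\Lambda$.

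To estimate the forms~$Q^j$, recall the following formula, which can be
checked on monomials. Let $\rho$ be a polynomial, let $S$ be a bounded
selfadjoint operator with spectral measure~$P$, and let $\Delta$ be
selfadjoint of finite rank. The coefficient of $\delta^2$ in
$\Tr (\rho (S + \delta \Delta) - \rho (S))$ is
\[
\frac{1}{2} \iint \frac{\rho' (s) - \rho' (t)}{s - t} \,
   \Tr \bigl( d P (s) \, \Delta \, d P (t) \, \Delta \bigr).
\]
The measure here is positive, with total mass $\| \Delta \|_2^2$. With the
choices of $c$ and~$\kappa$, this gives $Q^j (H) \leq - c \| H \|_2^2$ for
$j = 1, 2$, and (\ref{De_1}) follows. Next, $1 / \psi$ is $1$-Lipschitz, so
\[
\frac{\varphi' (s) - \varphi' (t)}{s - t}
 \leq (\psi (s) + \psi (t)) \, \psi (s) \psi (t).
\]
The change of $W$ in~(\ref{E_Taylor}) replaces $Y$ by
$Y - \delta e^* H e - \kappa \delta^2 e^* H^2 e$. Hence
\begin{equation}\label{E_Q3}
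Q^3 (H) \leq \Tr (\Gamma H N H) - \kappa \Tr (\Gamma H^2)
   - \sigma c \| H \|_2^2.
\end{equation}

Set $X_0 = \{ y \in X \colon \tr (N (y, y)) \leq \kappa r_W (y) / 4 \}$ and
$\nu = \frac{1}{2} r_W^2 1_{X_0}$. To verify~(\ref{De_2}), we may assume
$T \subseteq X_0$. Give $\cH_W (T)$ the inner product whose quadratic form
is
\[
I (H) = \Tr (\Gamma H^2) + \frac{\sigma c}{2 \kappa} \| H \|_2^2.
\]
We estimate the trace, relative to~$I$, of the positive semidefinite form
$J (H) = \Tr (\Gamma H N H)$. For each $y \in T$, choose an orthonormal
basis of $S_W (y)$ which diagonalizes the compression of $\Gamma (y, y)$.
Let $\gamma_i$ be the eigenvalues, let $e_{i j}$ be the matrix units, and
let $n_i$ be the diagonal entries of $N (y, y)$ in this basis. As $y$
varies, the directions
\[
e_{i i},
\qquad
2^{-1/2} (e_{i j} + e_{j i}),
\qquad
2^{-1/2} \sqrt{-1} \, (e_{i j} - e_{j i})
\qquad (i < j)
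\]
form an $I$-orthogonal basis. On the first, $J = \gamma_i n_i$ and
$I > \gamma_i$. On each of the other two, $I > (\gamma_i + \gamma_j) / 2$,
and the two values of $J$ add up to $\gamma_i n_j + \gamma_j n_i$. So the
contribution of $y$ to the relative trace is at most
\[
\sum_i n_i + 2 \sum_{i < j} (n_i + n_j)
 \leq 2 r_W (y) \tr (N (y, y))
 \leq \frac{\kappa}{2} \, r_W (y)^2.
\]
It follows that $J \leq \kappa I$ on a subspace of at least half the
dimension of $\cH_W (T)$. On this subspace, (\ref{E_Q3}) gives
$Q^3 (H) \leq - \frac{1}{2} \sigma c \| H \|_2^2$. This is~(\ref{De_2}).

For~(\ref{De_3}), we consider separately the eigenvalues of $W$ in
$(0, \omega)$, in $[\omega, B - \omega]$, and in $(B - \omega, B]$, getting
\[
\Phi^1_{\mu} (W) \leq m p (\omega) + \mu (r_W) + \frac{2 m + 1}{B - 1}
 \leq \mu (r_W) + 2 \theta.
\]
If $\Phi^1_{\mu} (W) > 4 \theta$, then (\ref{E_N}) and~(\ref{E_sigma}) give
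$\mu (r_W 1_{X_0}) \geq 2 \theta - 4 M_2 \sigma / \kappa \geq \theta$. Now
$\mu (\nu) \geq D + 6$ by (\ref{E_CS}) and~(\ref{E_sigma}).

Lemma~\ref{L_Descent} provides an admissible weight $W_1$ with
$\tau_{\mu} (p (W_1)) < 5 \theta$ for all~$\mu$. Set
$W = (W_1 - \theta)_{+}$. Then $d_{\mu} (W) \leq 10 \theta$. From now on
$Y = e^* (\chi - W_1) e$. Since $\varphi \geq \Lambda$ on $[\theta, 1]$,
(\ref{E_phi}) and~(\ref{E_sigma}) give
$\tau_{\mu} ((Y - \theta)_{+}) \leq 1 / \Lambda$.

It remains to remove this small part of~$Y$. Define continuous functions
on~$X$ by
\[
h_1 (z) = \sum_{g \in F} \tr \bigl( E ((Y - \theta)_{+}) (g z) \bigr)
\qquad \mbox{and} \qquad
h_2 (y) = \frac{1}{| F |} \sum_{g \in F} h_1 (g^{-1} y).
\]
Then $\mu (h_2) \leq | F | / \Lambda = \theta^2 / n$. Fix an orbit, and for
$z$ in it let $P_z$ be the projection onto $\ell^2 (F z, \C^n)$. The norm of
a positive matrix is at most its trace, so
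$P_z Y P_z \leq (\theta + h_1 (z)) P_z$. Summing over the orbit gives
\[
\sum_{g \in K} \frac{| F \cap g^{-1} F |}{| F |} \, Y_g u_g
 = \frac{1}{| F |} \sum_z P_z Y P_z \leq \theta + h_2.
\]
By~(\ref{E_Folner}), $Y \leq 2 \theta + h_2$. Set
$h = (h_2 - \theta)_{+} \cdot 1_n$. Then
$d_{\mu} (h) \leq n \mu (h_2) / \theta \leq \theta$, and
$e^* (\chi - W) e \leq Y + \theta \leq h + 4 \theta$.
\end{proof}

\section{Approximation of Cuntz classes}\label{S_Cu}

\begin{thm}\label{T_Approx}
Let a countably infinite amenable group $G$ act freely and minimally on a
compact metrizable space~$X$, with $\dim (X, G) < \infty$. Set
$A = C (X) \rtimes G$, let $a \in M_{\infty} (A)_{+}$, and let $\ep > 0$.
Then there are $W^{-}, W^{+} \in M_{\infty} (C (X))_{+}$ such that
\[
W^{-} \precsim_A a,
\qquad
(a - \ep)_{+} \precsim_A W^{+},
\qquad \mbox{and} \qquad
d_{\mu} (W^{+}) < d_{\mu} (W^{-}) + \ep \quad \mbox{for all $\mu$}.
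\]
\end{thm}

\begin{proof}
We may assume that $a \in M_{n_0} (A)$ is a contraction and that $\ep < 1$.
Set $m = n_0 (D + 2)$. Let $\sigma \in (0, 1)$ be given by
Proposition~\ref{P_Sample} for $3 m$ and $\ep / 4$. Set
$\beta = \sigma / (3 m)$, and choose $L \geq 1$ with
$m \exp (- \beta L / 2) \leq \sigma / 3$. Let $\gamma > 0$ be small, and set
$J = \lceil L / \gamma \rceil$. All constants implicit in $O (\cdot)$ below
depend only on $m$, $\beta$, and~$L$. So the requirements on $\gamma$ which
appear below can be met at this point. Let $\sigma_1 \leq \sigma$ be given
by Proposition~\ref{P_Pave} for $m$ and~$\gamma$.

We first move $a$ onto a small set. Choose a nonempty open set $U$ with
$\cp (U) \leq \sigma_1$. By minimality and Definition~\ref{D_dim}, there are
a finite open cover $\cV$ and elements $g_V \in G$ such that
$g_V V \subseteq U$ and $\sum_V \mu (V) \leq D + 2$ for all~$\mu$. Let $v$
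be the column with entries $u_{g_V} \lambda_V^{1/2} \otimes 1_{n_0}$, so
that $v^* v = 1$. Set $n = n_0 | \cV |$ and $b_0 = v a v^* \in M_n (A)$.
Choose continuous functions $\chi_V \colon X \to [0, 1]$ which vanish off
$g_V V$ and equal $1$ on $g_V \supp (\lambda_V)$. Then
$\chi = \diag (\chi_V) \otimes 1_{n_0}$ is $(m, \sigma_1)$-concentrated, and
$\chi b_0 = b_0$. It suffices to prove the theorem for~$b_0$.

Let $f \colon [0, 1] \to [0, 1]$ be continuous, equal to $0$ exactly on
$[0, \beta / 8]$, and equal to $1$ on $[\beta / 4, 1]$. We construct
positive contractions $b_1, \ldots, b_J \in \Her (b_0)$ by induction. Given
$b_j$, we have $E (b_j) = \chi E (b_j)$, so $q_j = (E (b_j) - \beta)_{+}$ is
$(m, \sigma_1)$-concentrated and
$\tau_{\mu} (q_j) \geq \tau_{\mu} (b_j) - \beta m$. Apply
Proposition~\ref{P_Pave} to $q_j$ and~$b_j$, getting~$Z_j$. Set
\[
T_j = Z_j b_j Z_j,
\quad
T_j' = b_j^{1/2} Z_j^2 b_j^{1/2},
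\quad
b_{j + 1} = (1 - f (T_j')) \, b_j \, (1 - f (T_j')).
\]
The elements $(T_j' - \beta / 4)_{+}$ and $b_{j + 1}$ are orthogonal and lie
in $\Her (b_j)$. Set $Z = \bigoplus_{j < J} Z_j$ and
$T = \bigoplus_{j < J} T_j$. By Lemma~\ref{L_Cu}(\ref{Cu_3}),
\begin{equation}\label{E_Low}
(T - \beta / 4)_{+} \precsim b_0.
\end{equation}
Also $f (T_j') \sim (T_j - \beta / 8)_{+} \precsim (Z_j^2 - \beta / 8)_{+}$,
by Lemma~\ref{L_Cu}(\ref{Cu_2}). So repeated use of
Lemma~\ref{L_Cu}(\ref{Cu_4}) gives
\begin{equation}\label{E_Up}
(b_0 - \ep)_{+} \precsim (b_J - \ep)_{+} \oplus (Z^2 - \beta / 8)_{+}.
\end{equation}

Next we estimate traces. Fix~$\mu$, and work in the von Neumann algebra
obtained from~$\tau_{\mu}$. Consider the spectral projections
$z_j = 1_{[1/2, 1]} (Z_j)$ and $s_j = 1_{[0, \beta / 2]} (T_j)$, and set
$S_j = z_j E (b_j) z_j$. Since $Z_j$ and $q_j$ have the same kernels,
$S_j \geq \beta z_j$, so $z_j = 1_{[\beta, 1]} (S_j)$. We have
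$(Z_j - z_j)^2 \leq Z_j - Z_j^2$ and $| Z_j - z_j | \leq 2 (Z_j - Z_j^2)$.
Proposition~\ref{P_Pave} therefore gives
$\| T_j - S_j \|_{\mu} = O (\gamma)$ and
$\tau_{\mu} (z_j) = \tau_{\mu} (Z_j) + O (\gamma^2)$. If $P$ and $P'$ are
the spectral measures of $T_j$ and~$S_j$, then
\[
\| T_j - S_j \|_{\mu}^2
 = \iint (s - t)^2 \, \tau_{\mu} \bigl( d P (s) \, d P' (t) \bigr)
 \geq (\beta / 2)^2 \, \tau_{\mu} (s_j z_j).
\]
Consequently
\begin{equation}\label{E_sz}
\tau_{\mu} (s_j z_j) = O (\gamma^2)
\qquad \mbox{and} \qquad
\tau_{\mu} (1 - s_j) \geq \tau_{\mu} ((1 - s_j) z_j)
   = \tau_{\mu} (Z_j) + O (\gamma^2).
\end{equation}
Sum over~$j$, and use (\ref{E_Low}), $d_{\mu} (b_0) \leq m$, and
$J = O (1 / \gamma)$. We get
\begin{equation}\label{E_Z}
\tau_{\mu} (Z) \leq m + O (\gamma)
\qquad \mbox{and} \qquad
\tau_{\mu} (Z - Z^2) = O (\gamma).
\end{equation}
Since $T_j' \leq b_j$, we also have
\begin{align*}
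\tau_{\mu} (b_j) - \tau_{\mu} (b_{j + 1})
& \geq \tau_{\mu} (f (T_j') T_j')
  \geq \tfrac{1}{2} \beta \, \tau_{\mu} (1 - s_j)
\\
& \geq \tfrac{1}{2} \beta \gamma \, (\tau_{\mu} (b_j) - \beta m)
      - O (\gamma^2).
\end{align*}
Iterating this, and using smallness of~$\gamma$ at the second step,
\begin{equation}\label{E_bJ}
\tau_{\mu} (b_J) \leq \beta m + m \exp (- \beta L / 2) + O (\gamma)
 \leq \sigma.
\end{equation}

We now define~$W^{+}$. By~(\ref{E_bJ}), Proposition~\ref{P_Sample} applies
to $\chi$ and $e = b_J^{1/2}$. It gives $W$ and $h$ with
$b_J \leq e W e + h + \ep / 4$ and $d_{\mu} (W \oplus h) < \ep / 4$. By
Lemma~\ref{L_Cu}(\ref{Cu_2}), $(b_J - \ep)_{+} \precsim W \oplus h$. Set
\[
W^{+} = W \oplus h \oplus (Z^2 - \beta / 8)_{+}.
\]
Then $(b_0 - \ep)_{+} \precsim W^{+}$ by~(\ref{E_Up}). For $t \in (0, 1)$
and $s \in [0, 1]$ we have $1_{(t, 1]} (s) \leq s + t^{-1} (s - s^2)$. So
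(\ref{E_Z}) gives
\begin{equation}\label{E_Wp}
d_{\mu} (W^{+}) \leq \tau_{\mu} (Z) + \ep / 4 + O (\gamma).
\end{equation}

Finally we define~$W^{-}$. In $M_{n J} (A)$, set
\[
\chi' = \min \bigl( 1, \, 4 (Z - \tfrac{1}{2})_{+} \bigr),
\quad
R = \min \bigl( 1, \, 4 \beta^{-1} (T - \beta / 4)_{+} \bigr),
\quad
e' = (1 - R) \chi'.
\]
For small~$\gamma$, (\ref{E_Z}) shows that $\chi'$ is
$(3 m, \sigma)$-concentrated, and (\ref{E_sz}) shows that
$\tau_{\mu} (e'^* e') \leq \sum_j \tau_{\mu} (s_j z_j) \leq \sigma$. Apply
Proposition~\ref{P_Sample} to $\chi'$ and~$e'$, getting $W'$ and~$h'$. Set
$V = (1 - \chi') + W' + h'$, a positive matrix over $C (X)$.

We claim that $V + R$ is invertible. If not, some representation has a unit
vector $\xi$ which is annihilated by $1 - \chi'$, $W'$, $h'$, and~$R$. Then
$e' \xi = \xi$. Evaluating
$e'^* \chi' e' \leq e'^* W' e' + h' + \ep / 4$ at $\xi$ gives
$1 \leq \ep / 4$, a contradiction. So there is $t > 0$ with
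$V + R \geq 2 t$. Set $W^{-} = (t - V)_{+}$. Then
$W^{-} R W^{-} \geq t (W^{-})^2$, so $W^{-} \precsim R \precsim b_0$
by~(\ref{E_Low}). At each point of~$X$,
\[
\rank W^{-} \geq \dim \ker V
 \geq \rank 1_{[3/4, 1]} (Z) - \rank W' - \rank h'.
\]
Since $1_{[3/4, 1]} (s) \geq s - 4 (s - s^2)$ on $[0, 1]$, we get
$d_{\mu} (W^{-}) \geq \tau_{\mu} (Z) - \ep / 4 - O (\gamma)$. Comparing
with~(\ref{E_Wp}) finishes the proof.
\end{proof}

\section{The radius of comparison of the crossed product}\label{S_rc}

\begin{thm}\label{T_Test}
In the setting of Notation~\ref{N_Std}, if $\dim (X, G) < \infty$ then
$\rc (A) = \rc_X (A)$.
\end{thm}

\begin{proof}
Suppose $M_{\infty} (C (X))_{+}$ has $r$-comparison, and let
$a, b \in M_{\infty} (A)_{+}$ satisfy $d_{\mu} (a) + r < d_{\mu} (b)$ for
all~$\mu$. Let $\ep > 0$, and set $a' = (a - \ep)_{+}$. Some continuous
function of $\mu$ lies between $d_{\mu} (a')$ and $d_{\mu} (a)$. So Dini's
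argument gives $\delta \in (0, \ep)$ with
$d_{\mu} (a') + r + 2 \delta < d_{\mu} ((b - \delta)_{+})$ for all~$\mu$.
Apply Theorem~\ref{T_Approx}, with $\delta$ in place of~$\ep$, to $a'$ and
to~$b$, getting $W_a^{\pm}$ and~$W_b^{\pm}$. Then
\[
d_{\mu} (W_a^{+}) + r < d_{\mu} (a') + r + \delta
 < d_{\mu} ((b - \delta)_{+}) - \delta < d_{\mu} (W_b^{-}).
\]
Therefore $(a - 2 \ep)_{+} \precsim W_a^{+} \precsim W_b^{-} \precsim b$.
\end{proof}

Over a finite dimensional space, a rank gap of half the dimension implies
Cuntz subequivalence; see~\cite{To2}. In our situation both the gap and the
dimension are controlled only on average. We add trivial summands to make
the gap sufficient at each point, and then remove them.

\begin{prp}\label{P_Bundle}
In the setting of Notation~\ref{N_Std}, we have
$\rc_X (A) \leq \rc_0 (A) + \frac{1}{2} \dim (X, G)$.
\end{prp}

\begin{proof}
We may assume the right side is finite. Let $r > \rc_0 (A)$, let
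$a, b \in M_n (C (X))_{+}$ satisfy $d_{\mu} (a) + r + D / 2 < d_{\mu} (b)$
for all~$\mu$, and let $\ep \in (0, \frac{1}{4})$. We show that
$(a - 4 \ep)_{+} \precsim b$.

Let $\alpha (x)$ be the number of eigenvalues of $a (x)$ which are at
least~$\ep$. This function is upper semicontinuous. By Dini's argument,
there is $\theta \in (0, \ep)$ such that the lower semicontinuous function
$\beta = \rank (b - 2 \theta)_{+}$ satisfies
$\mu (\beta - \alpha) > r + D / 2 + \theta$ for all~$\mu$. Choose a cover
$\cV$, with $\mu (\ord_{\cV}) \leq D + \theta$ for all~$\mu$, on whose
members $a$ and $b$ vary by less than~$\theta$. Using the interpolants, set
\[
a' (x) = (\widetilde{a} (t (x)) - 2 \ep)_{+}
\qquad \mbox{and} \qquad
b' (x) = (\widetilde{b} (t (x)) - \theta)_{+}.
\]
Then $\rank a' \leq \alpha$ and $\rank b' \geq \beta$. By
Lemma~\ref{L_Cu}(\ref{Cu_1}), it suffices to prove
$(a' - \ep)_{+} \precsim b'$.

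The function $o = - 1 + \sum_V 1_{\supp (\lambda_V)}$ is upper
semicontinuous, and $\dim (t (x)) \leq o (x) \leq \ord_{\cV} (x)$. So
$s = \beta - \alpha - \lfloor o / 2 \rfloor$ is lower semicontinuous and
integer valued, and $\mu (s) > r$ for all~$\mu$. Choose an integer
$N \geq \sup | s |$. There are continuous functions
$h_k \colon X \to [- N, N]$ increasing to~$s$, and then the lower
semicontinuous functions $\lceil h_k - \frac{1}{2} \rceil$ increase to~$s$.
By Dini's argument, some $h = h_k$ satisfies
$\mu (\lceil h - \frac{1}{2} \rceil) > r$ for all~$\mu$. Define
\[
c^{+} = \diag \bigl( (h - j + \tfrac{3}{4})_{+} \bigr)_{j = 1}^{N}
\qquad \mbox{and} \qquad
c^{-} = \diag \bigl( (- h - j + \tfrac{1}{2})_{+} \bigr)_{j = 1}^{N}.
\]
At each point at least one of them vanishes. We have
$\rank (c^{+} - \ep)_{+} - \rank c^{-} \geq \lceil h - \frac{1}{2} \rceil$,
so $r > \rc_0 (A)$ implies
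\begin{equation}\label{E_c}
c^{-} \precsim_A (c^{+} - \ep)_{+}.
\end{equation}
Since $h \leq s$, we also have $\rank c^{+} \leq \max (s, 0)$ and
$\rank c^{-} \geq \max (- s, 0)$. Thus, at every $x \in X$,
\begin{equation}\label{E_Gap}
\rank (a' \oplus c^{+}) + \lfloor \dim (t (x)) / 2 \rfloor
 \leq \rank (b' \oplus c^{-}).
\end{equation}

For $t \in \Sigma$, let $A_t$ and $B_t$ be the ranges of
$(\widetilde{a} (t) - 2 \ep)_{+}$ and $(\widetilde{b} (t) - \theta)_{+}$.
Identify $\C^i$ with the span of the first $i$ basis vectors of~$\C^N$. Let
$\cN_t$ consist of all $z \in M_{n + N} (\C)$ whose compression
$A_t \oplus \C^i \to B_t \oplus \C^j$ fails to be injective for some
$i, j \in \{ 0, \ldots, N \}$ with
$\dim A_t + i + \lfloor \dim (t) / 2 \rfloor \leq \dim B_t + j$. For
$1 \leq k \leq l$, the noninjective linear maps $\C^k \to \C^l$ have real
codimension $2 (l - k + 1)$. So Lemma~\ref{L_GP} applies, giving~$\xi$.
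By~(\ref{E_Gap}), the matrices
$(b' \oplus c^{-}) \, \xi (t (x)) \, (a' \oplus c^{+})$ and
$a' \oplus c^{+}$ have the same kernel at every~$x$. Positive elements of
$M_{n + N} (C (X))$ with the same kernels generate the same hereditary
subalgebra. Hence $a' \oplus c^{+} \precsim b' \oplus c^{-}$ over $C (X)$.

By Lemma~\ref{L_Cu}(\ref{Cu_5}), there is a block matrix
$v = (v_{i j})_{i, j = 1}^{2}$ over $C (X)$ such that
\[
v^* v = (a' - \ep)_{+} \oplus (c^{+} - \ep)_{+}
\qquad \mbox{and} \qquad
v v^* \in \Her (b' \oplus c^{-}).
\]
Since $c^{+}$ or $c^{-}$ vanishes at each point, $v_{2 2} = 0$. Therefore
\[
v_{1 1}^* v_{1 2} = 0,
\qquad
v_{1 2}^* v_{1 2} = (c^{+} - \ep)_{+},
\qquad
v_{1 1}^* v_{1 1} + v_{2 1}^* v_{2 1} = (a' - \ep)_{+}.
\]
By~(\ref{E_c}), there are $w_k \in M_N (A)$ with
$\| w_k^* (c^{+} - \ep)_{+} w_k - (c^{-})^{1/k} \| \to 0$. Set
$y_k = v_{1 1} + v_{1 2} w_k v_{2 1}$. Then $y_k y_k^*$ is in the hereditary
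subalgebra of $M_n (A)$ generated by~$b'$. Since
$v_{2 1} v_{2 1}^* \in \Her (c^{-})$,
\[
y_k^* y_k
 = v_{1 1}^* v_{1 1} + v_{2 1}^* w_k^* (c^{+} - \ep)_{+} w_k v_{2 1}
 \longrightarrow (a' - \ep)_{+}.
\]
So $(a' - \ep)_{+} \precsim_A b'$.
\end{proof}

\begin{thm}\label{T_Main}
Let a countably infinite amenable group $G$ act freely and minimally on a
compact metrizable space~$X$, and set $A = C (X) \rtimes G$. Then
\[
\rc_0 (A) \leq \rc (A) \leq \rc_0 (A) + \tfrac{1}{2} \dim (X, G).
\]
\end{thm}

\begin{proof}
There is nothing to prove if $\dim (X, G) = \infty$. Otherwise, combine
Theorem~\ref{T_Test} and Proposition~\ref{P_Bundle}.
\end{proof}

We finish by relating $\rc_0 (A)$ to comparison of single open sets. For an
open set $P \subseteq X$, let $[P]$ be the Cuntz class in $A$ of a positive
function which is nonzero exactly on~$P$. Consider the condition
\begin{equation}\label{E_COS}
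[P] \leq [P'] \quad \mbox{whenever $P, P'$ are open and
  $\mu (P) < \mu (P')$ for all $\mu$}.
\end{equation}
This is Niu's Cuntz comparison of open sets~\cite{Ni}, with both constants
equal to~$1$. The action has \emph{dynamical comparison}~\cite{Ke} if, for
all such $P$ and~$P'$, every compact subset of $P$ is covered by finitely
many open sets which have pairwise disjoint translates inside~$P'$. It is
well known that this implies~(\ref{E_COS}); see Section~12 of~\cite{Ke}.
Passing from single sets to finite families is closely related to the
results of Ma~\cite{Ma}. We give a direct argument.

\begin{lem}\label{L_Sets}
Let $w_1, \ldots, w_k \in C (X)_{+}$ satisfy $\sum_i w_i \leq 1$, and let
$\ep > 0$. Then there are pairwise disjoint open sets $P_1, \ldots, P_k$
such that $| \mu (P_i) - \mu (w_i) | < \ep$ for all $i$ and~$\mu$.
\end{lem}

\begin{proof}
Adding one more function, we may assume $\sum_i w_i = 1$. It then suffices,
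given $\eta > 0$, to get $\mu (P_i) \geq \mu (w_i) - 3 \eta$ for all $i$
and~$\mu$. Choose an open set $U$ with $\cp (U) < \eta$, and a continuous
function $\varphi \colon X \to [0, 1]$ which vanishes off~$U$ and equals $1$
on a nonempty open set. Choose $g_1, \ldots, g_N \in G$ with
$\max_j \varphi (g_j x) = 1$ for all~$x$, and choose distinct numbers
$t_1, \ldots, t_N \in (0, 1)$. The open sets
\[
O_j = \{ x \colon \varphi (g_j x) > t_j, \mbox{ and }
   \varphi (g_l x) < t_l \mbox{ for all } l < j \}
\]
are disjoint. The complement of their union has measure at most
$\sum_j \mu (\varphi^{-1} (t_j)) \leq \mu (U) < \eta$. By Dini's argument,
there are continuous functions $\psi_j$ with $0 \leq \psi_j \leq 1_{O_j}$
and $\sum_j \mu (\psi_j) > 1 - \eta$ for all~$\mu$. Define
\[
S_j (u) = \sum_{l \leq j} \psi_l (g_l^{-1} u)
\qquad \mbox{and} \qquad
T_i (u) = \sum_{i' \leq i} \sum_{l = 1}^{N} (\psi_l w_{i'}) (g_l^{-1} u).
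\]
These functions vanish off~$U$, and $S_N = T_k$. Let $P_i$ be the union over
$j$ of the sets of those $x \in O_j$ for which
$[S_{j - 1}, S_j] \subseteq (T_{i - 1}, T_i)$ at the point $u = g_j x$. The
$P_i$ are open and pairwise disjoint. The interval
$[S_{j - 1} (u), S_j (u)]$ has length $\psi_j (g_j^{-1} u) \leq 1$. So the
intervals contained in $(T_{i - 1} (u), T_i (u))$ have total length at least
$T_i (u) - T_{i - 1} (u) - 2 \cdot 1_U (u)$. Integrating, and using
invariance of~$\mu$, gives
$\mu (P_i) \geq \mu (T_i - T_{i - 1}) - 2 \eta \geq \mu (w_i) - 3 \eta$.
\end{proof}

\begin{prp}\label{P_Zero}
If (\ref{E_COS}) holds, then $\rc_0 (A) = 0$.
\end{prp}

\begin{proof}
Let $a = \diag (a_i)$ and $b = \diag (b_j)$ be positive diagonal matrices
over $C (X)$ with $d_{\mu} (a) < d_{\mu} (b)$ for all~$\mu$. We prove
$a \precsim b$. Replacing $a$ by $(a - \ep)_{+}$, we may assume that the gap
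is bounded away from zero. Let $\psi \colon X \to [0, 1]$ be continuous,
equal to $1$ on a nonempty open set, and supported in a set of very small
capacity. Since $a_i \precsim (1 - \psi) a_i \oplus \psi$, we may further
assume that $\sup_{\mu} d_{\mu} (a_i) < 1$ for all~$i$.

Let $\ep > 0$. By Dini's argument, there are continuous functions with
\[
1_{\{ a_i > \ep \}} \leq p_i \leq 1_{\{ a_i > 0 \}},
\qquad
0 \leq q_j \leq 1_{\{ b_j > 0 \}},
\qquad
\sum_i \mu (p_i) < \sum_j \mu (q_j) \quad \mbox{for all $\mu$}.
\]
Discard the indices $j$ with $q_j = 0$. Replace all these functions by their
averages over a sufficiently invariant finite subset of~$G$. Their integrals
do not change, and now $p_i < 1$ and
$\sum_i p_i < (1 - \delta) \sum_j q_j$ everywhere, for some $\delta > 0$.
Set $w_{i j} = p_i q_j / \sum_l q_l$. Then $\sum_j w_{i j} = p_i$ and
$\sum_i w_{i j} \leq (1 - \delta) q_j$.

Let $\eta > 0$ be small. Apply Lemma~\ref{L_Sets} to $(w_{i j} + \eta)_j$
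for each~$i$, and to $(w_{i j} + 3 \eta)_i$ for each~$j$. We get open sets
$P_{i j}$, disjoint for fixed~$i$, and $P_{i j}'$, disjoint for fixed~$j$,
such that, for all~$\mu$,
\[
\mu (w_{i j}) < \mu (P_{i j}) < \mu (w_{i j}) + 2 \eta
 < \mu (P_{i j}') < \mu (w_{i j}) + 4 \eta.
\]
Since $\inf_{\mu} \mu (q_j) > 0$, for small $\eta$ we have
$\sum_i \mu (P_{i j}') < \mu (q_j)$. Now (\ref{E_COS}) gives
\[
[\{ a_i > \ep \}] \leq \sum_j [P_{i j}],
\qquad
[P_{i j}] \leq [P_{i j}'],
\qquad
\sum_i [P_{i j}'] \leq [\{ b_j > 0 \}].
\]
Adding these, we get $(a - \ep)_{+} \precsim b$.
\end{proof}

\begin{thm}\label{T_Comp}
Let a countably infinite amenable group $G$ act freely and minimally on a
compact metrizable space~$X$. Suppose the action has dynamical comparison,
or merely satisfies~(\ref{E_COS}). Then
\[
\rc (C (X) \rtimes G) \leq \tfrac{1}{2} \dim (X, G).
\]
\end{thm}

\begin{proof}
Combine Theorem~\ref{T_Main} and Proposition~\ref{P_Zero}.
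\end{proof}

\begin{cor}\label{C_Shift}
Let $G$ be a countably infinite amenable group, and let $X$ be a free
minimal subshift of $([0, 1]^d)^G$ which has dynamical comparison. Then
$\rc (C (X) \rtimes G) \leq d / 2$.
\end{cor}

\begin{proof}
Dynamical dimension is monotone under equivariant embeddings, and it equals
$d$ for the full shift (Proposition~3.1 and Section~8 of~\cite{Me}). Apply
Theorem~\ref{T_Comp}.
\end{proof}

\section{Open problems}\label{S_Q}

For free actions which are not minimal, the mean dimension can be zero while
the dynamical dimension is infinite. See the discussion of the examples of
Dranishnikov and Levin in~\cite{Me}.

\begin{qst}
Is $\dim (X, G) = \mdim (X, G)$ for every free minimal action of a countably
infinite amenable group?
\end{qst}

If the answer is no, the next question asks which of the two dimensions the
crossed product sees.

\begin{qst}
Is $\rc (C (X) \rtimes G) \geq \frac{1}{2} \dim (X, G)$ for every such
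action?
\end{qst}

In the proof of Theorem~\ref{T_Approx}, the open set $U$ is chosen before
the castles are, and its size depends on a bound for the dimension which is
valid at all scales.

\begin{qst}
Does Theorem~\ref{T_Approx} hold when $\dim (X, G) = \infty$?
\end{qst}

\end{document}
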